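# Necklaces and the Degrees of Crossing-Critical Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bokal, Bračič, Derňár and Hliněný proved that any finite set of integers with minimum 3 that contains 4 is the set of frequent degrees of a $k$-crossing-critical family of simple 3-connected graphs, for all large $k$. We give a short proof of their theorem, including its version for even degrees. One construction serves all degrees. Its crossing number is bounded from below by counting pairs of disjoint paths, and one drawing shows that every edge is critical. The only result quoted in this proof is the additivity of the crossing number over 3-edge-cuts. We also shorten the proof that the average degree can be prescribed at the same time.

## 1 Introduction

A graph needs at least $k$ crossings exactly when it contains a $k$-crossing-critical subgraph, so these graphs are the natural obstructions to drawings with few crossings. For $k=1$ they are described by Kuratowski's theorem. For larger $k$, Širáň [11] and Kochol [7] found infinitely many 3-connected ones. Much of the later work concerns the degrees in such infinite families [1, 8, 9, 10].

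In 2007 Bokal asked which degrees can occur arbitrarily often when $k$ is fixed. Hliněný [5] settled the even degrees with his crossed belts. Bokal, Bračič, Derňár and Hliněný [2] settled the odd ones, and showed that the whole set of frequent degrees can be prescribed. They surround a staircase strip of [1] by two bundles of paths. Their lower bound uses the theory of tiles and the crossing number of staircase strips, and criticality is checked in four families of drawings. The resulting graphs are then combined with crossed belts.

Later constructions [4, 6] give arbitrarily large frequent degrees already for $k=13$. Those graphs are either not simple or not 3-connected, and their crossing number is established by computer or by case analysis.

We reprove the main theorem of [2] with a different construction. Instead of two bundles on the boundary of a twisted strip, we put one bundle in the middle. It is pinched at the vertices of the required degree, so it can be turned over at no cost. What remains to be counted is how two boundary paths cross the bundle and each other. The paper is organized as follows.

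- Section 2 fixes the terminology and recalls the zip product.
- Section 3 contains the construction and the proof of its criticality (Theorem 3.3).
- Section 4 deduces the main theorem, [2, Theorem 4.3], with a linear bound on $k$ (Theorem 4.1).
- Section 5 adds a prescribed average degree, covering all cases of [2, Theorem 5.1] (Theorem 5.1). Only here do we need two older families, from [1] and [5], which [2] uses as well.
- Section 6 comments on the results. We do not revisit the separate study of 2-crossing-critical graphs in [2].

Several ideas are borrowed. Twisted strips go back to [7, 9]. Cutting a strip open at an uncrossed place and counting twisted pairs of possibly overlapping paths is the method of Pinontoan and Richter [8], refined by Bokal [1]. Routing a bundle through one vertex of high degree appears in [2, 5]. Assembling families by zip products follows [1, 2, 5].

## 2 Preliminaries

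### 2.1 Crossing number

The *crossing number* $\operatorname{cr}(G)$ is the least number of edge crossings in a drawing of $G$ in the plane. A graph $G$ is *$k$-crossing-critical* if $\operatorname{cr}(G)\ge k$ and $\operatorname{cr}(G-e)<k$ for every edge $e$. Let $\mathcal C_k$ denote the class of simple 3-connected $k$-crossing-critical graphs with crossing number exactly $k$. For example, $K_{3,3}\in\mathcal C_1$.

### 2.2 Degree-universality

Let $D$ be a finite set of integers. Following [2], a family of graphs is *$D$-universal* if, for every $m$, some member has at least $m$ vertices of each degree in $D$. It is *$D$-max-universal* if, in addition, its degrees are bounded and its members have a bounded number of vertices with degree outside $D$.

### 2.3 The zip product

Let $v_1$ and $v_2$ be vertices of degree 3 in disjoint graphs $G_1$ and $G_2$. A *zip product* of $G_1$ and $G_2$ is obtained by deleting $v_1,v_2$ and adding a perfect matching between their neighbourhoods. All remaining vertices keep their degrees.

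**Theorem 2.1** (Bokal, Chimani and Leaños [3]). *If $G_1\in\mathcal C_{k_1}$ and $G_2\in\mathcal C_{k_2}$, then every zip product of $G_1$ and $G_2$ belongs to $\mathcal C_{k_1+k_2}$.*

The crossing number and criticality are given in [3], and the product is clearly simple. To see that it is 3-connected, delete two vertices. If they lie on the same side, the other side is connected and can stand in for the removed vertex $v_i$. Otherwise both sides stay connected and a matching edge survives.

A list of graphs, each having at least two vertices of degree 3, can be zipped one after another, since every intermediate product again has two such vertices. If the final product is in $\mathcal C_k$, fewer than $2k$ vertices have been deleted.

## 3 Crossing-Critical Families with One High Degree

Fix an integer $w\ge1$. We define three plane graphs, called *beads of width $w$*. Each has a left *pole* $s$, a right pole $t$, a set $X$ of *upper contacts* and a set $Y$ of *lower contacts*; see Figure 1.

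- The bead $L_w$ has two vertical paths, the *columns* $a_0a_1\dots a_{w+1}$ and $b_0b_1\dots b_{w+1}$, and rungs $a_ib_i$ for $1\le i\le w$. The pole $s$ is adjacent to every $a_i$ except $a_1$, and $t$ is adjacent to every $b_i$ except $b_1$. Here $X=\{a_0,b_0\}$ and $Y=\{a_{w+1},b_{w+1}\}$.
- The bead $M_w$ is $L_w$ with the rung $a_1b_1$ contracted.
- The bead $O_w$ is obtained from $L_w$ by deleting all the $a_i$ and joining $s$ to $b_1,\dots,b_w$. Here $X=\{b_0\}$ and $Y=\{b_{w+1}\}$. Its single column counts as both the left and the right column.

```
 +----- a0    b0 -----+                 b0 -----+
 |      |     |       |                 |       |
 |      a1 -- b1      |          +----- b1      |
 |      |     |       |          |      |       |
 s ---- a2 -- b2 ---- t          s ---- b2 ---- t
 |      |     |       |                 |       |
 +----- a3    b3 -----+                 b3 -----+
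```

*Figure 1. The beads $L_2$ and $O_2$.*

For a bead $B$ and $Z\in\{X,Y\}$, a *tight cut* of $B-Z$ is an edge cut of $B-Z$ that separates $s$ from $t$ and has exactly $w$ edges.

**Lemma 3.1.** *Every bead $B$ of width $w$ has the following properties.*

1. *Each of $B-X$ and $B-Y$ contains $w$ edge-disjoint $s$–$t$ paths, and in each of them both poles have degree $w$.*
2. *Every edge of $B$ lies in a tight cut of $B-X$ or of $B-Y$.*
3. *If $|X|=|Y|=2$, then a tight cut of $B-X$ separates the two lower contacts, and a tight cut of $B-Y$ separates the two upper contacts.*

*Proof.* Let $B=L_w$. The graph $B-X$ is the edge-disjoint union of the paths
$$s\,a_{i+1}\,a_i\,b_i\,b_{i+1}\,t\qquad(1\le i\le w).$$
All of them are monotone in the order $s,a_{w+1},\dots,a_1,b_1,\dots,b_{w+1},t$. Hence every nonempty proper initial segment of this order defines a tight cut, and these cuts cover the edges of $B-X$. The segment $\{s,a_{w+1}\}$ separates the lower contacts.

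The graph $B-Y$ contains the edge-disjoint paths
$$s\,a_0\,a_1\,b_1\,b_0\,t\qquad\text{and}\qquad s\,a_i\,b_i\,t\quad(2\le i\le w),$$
which use all its edges at the poles. As $a_0$ and $b_0$ have degree 2, the cuts around $\{s\}$, $\{s,a_0\}$, $\{t\}$ and $\{t,b_0\}$ are tight. They cover the four edges that meet $X$, and the second one separates the upper contacts.

The same lists work for $M_w$ with $a_1=b_1$, and for $O_w$ with every $a_i$ omitted. ∎

Take $m\ge3$ beads $B_1,\dots,B_m$ of width $w$, with contact sets $X_i,Y_i$. Identify the right pole of each bead with the left pole of the next, cyclically. Add a cycle of new edges, the *rim*, which visits the upper contacts of $B_1,\dots,B_m$ from left to right and then their lower contacts from left to right. We call the result a *necklace of width $w$*.

**Lemma 3.2.** *Every necklace is simple and 3-connected.*

*Proof.* Simplicity is clear. Delete a set $T$ of at most two vertices. We first show that the surviving contacts lie in one component. This is immediate if $T$ has at most one vertex on the rim, so let $T$ consist of two contacts. By Lemma 3.1(1), $T$ separates the poles within a bead only if it contains an upper and a lower contact of that bead. This happens for at most one bead, so all poles lie in one component. Every contact is adjacent to a pole, and the claim follows.

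It now suffices to join each vertex $v$ off the rim to the rim by three paths that share only $v$. If $v$ is a pole, use its two edges to contacts of the preceding bead, and a path into the following bead. Otherwise go up and down the column of $v$. In $L_w$ and $M_w$, the third path moves to the other column and goes down. In $O_w$, it goes through $s$ to a contact of the preceding bead. ∎

**Theorem 3.3.** *Every necklace $G$ of width $w$ with $m>8w$ beads belongs to $\mathcal C_{2w+1}$.*

*Proof.* We may move $B_1$ to the end of the list and turn it upside down without changing $G$. We may also turn all beads upside down, or read the whole list from right to left. Lemma 3.1 is invariant under these reflections. Thus any bead, in any of its four mirror positions, may be taken as $B_m$.

Let $x,y$ be the upper and lower ends of the left column of $B_1$, and let $x',y'$ be those of the right column of $B_m$. The rim consists of a path $R_X$ from $x$ to $x'$ through the upper contacts, a path $R_Y$ from $y$ to $y'$ through the lower contacts, and the edges $x'y$ and $y'x$.

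**(I) The lower bound.** Suppose that a drawing of $G$ has at most $2w$ crossings, and so at most $4w$ crossed edges. For each two consecutive beads, the two columns that face each other form a cycle with the two rim edges between the beads. No edge lies in more than two of these $m$ cycles, so one of them, $C$, is uncrossed. We may assume that $C$ lies between $B_m$ and $B_1$. It then visits $x,y,x',y'$ in this cyclic order.

Concatenating the paths of Lemma 3.1(1) through $B_1,\dots,B_m$ gives edge-disjoint paths $P_1,\dots,P_w$ that avoid $R_X$. It also gives edge-disjoint paths $Q_1,\dots,Q_w$ that avoid $R_Y$. A column separates the poles of its bead. We may therefore trim each of these paths to run from its last vertex on the left column of $B_1$ to its first vertex on the right column of $B_m$.

Consider the $2w+1$ pairs
$$\{R_X,R_Y\},\qquad \{R_X,P_j\},\qquad \{R_Y,Q_j\}\qquad(1\le j\le w).$$
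Each consists of two vertex-disjoint paths whose ends alternate on $C$. The interior of every path avoids $C$ and meets $B_2$, which is connected and disjoint from $C$. Since $C$ is uncrossed, all the paths are drawn on the same side of it. By the Jordan curve theorem, the two paths of each pair cross.

These crossings are distinct. Indeed, $R_X$ and $R_Y$ share no edge with each other or with a bead, the $P_j$ are pairwise edge-disjoint, and so are the $Q_j$. This contradiction proves $\operatorname{cr}(G)\ge2w+1$.

**(II) The drawing.** Let $F$ be a tight cut in some bead. By symmetry, let it be a cut of $B_m-X_m$. Place the beads around an annulus, with $R_X$ along the outside and $R_Y$ along the inside. This draws all of $G$ except $x'y$ and $y'x$ without crossings.

By Lemma 3.1(1), $F$ is a minimum cut between the poles of the connected plane graph $B_m-X_m$. Planar duality gives a curve from its upper side to its lower side that crosses exactly the edges of $F$, once each. Every face of our drawing that borders $B_m-X_m$ from above is incident with a vertex of $X_m$. So we can start the curve at an upper contact without further crossings. Since $|X_m|\le2$, after a left–right reflection if necessary, this contact is $x'$. We insert the two missing edges as follows.

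- The edge $y'x$ follows the lower boundary of $B_m$ to the common pole of $B_m$ and $B_1$. It passes this pole on the side of $B_1$, crossing the $w$ edges of $B_1-X_1$ there, and continues to $x$. (If the pole is adjacent to $x$, it arrives just below the edge joining them.)
- The edge $x'y$ follows the curve through $B_m$, crossing the $w$ edges of $F$. It then crosses the path $R_Y+y'x$ once, enters the central face, and runs to $y$.

This drawing has $2w+1$ crossings. Both inserted edges are crossed, and so is every edge of $F$. If $F$ separates two lower contacts, the curve leaves $B_m$ between them, so the rim edge joining them is crossed too.

Consequently every edge of $G$ is crossed in such a drawing. For an edge of a bead, use Lemma 3.1(2). For a rim edge between two contacts of one bead, use Lemma 3.1(3). Every other rim edge can be taken as $x'y$ or $y'x$. Deleting the crossed edge leaves at most $2w$ crossings, and Lemma 3.2 completes the proof. ∎

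For $d\ge3$, put $w=\lfloor(d-1)/2\rfloor$. Let $N_d(m)$ be the necklace made of

- $m$ copies of $O_w$, if $d$ is odd;
- $m$ copies of $M_w$ and one copy of $L_w$, if $d$ is even.

Within a bead, the pole $t$ has degree $w+1$. The pole $s$ has degree $w$ in $O_w$, and degree $w+1$ in the other two beads. Hence every pole of $N_d(m)$ has degree $d$. The vertices $b_1$ of $O_w$ and $a_1,b_1$ of $L_w$ have degree 3, and all remaining vertices have degree 4. This gives the following.

**Corollary 3.4.** *For $m>4(d-1)$, the graph $N_d(m)$ belongs to $\mathcal C_{2w+1}$, where $2w+1\le d$. Its degrees lie in $\{3,4,d\}$. It has at least $m$ vertices of degree $d$ and at least two of degree 3. For even $d$ it has exactly two of degree 3.*

## 4 Families with Given Frequent Degrees

**Theorem 4.1.** *Let $D$ be a finite set of integers with $\min D\ge3$, and let $k\ge\sum_{d\in D\cup\{3,4\}}d$. There is a $D$-universal family of simple 3-connected $k$-crossing-critical graphs, all of whose degrees lie in $D\cup\{3,4\}$. If $3,4\in D$, or if $4\in D$ and all elements of $D$ are even, then the family can be chosen $D$-max-universal.*

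*Proof.* The first claim follows from the second, applied to $D\cup\{3,4\}$. So assume that one of the two conditions holds. For $m>4\max D$, zip together the graphs $N_d(m)$, $d\in D$, and as many copies of $K_{3,3}$ as are needed to bring the crossing number to $k$. By Corollary 3.4 and Theorem 2.1, the result $G_m$ lies in $\mathcal C_k$.

The graph $G_m$ has at least $m-2k$ vertices of each degree in $D$, and all its degrees lie in $D\cup\{3\}$. If $3\notin D$, then $D$ has only even elements. In that case each of the at most $k$ factors has at most six vertices of degree 3. Thus the graphs $G_m$ form a $D$-max-universal family. ∎

## 5 Families with Given Average Degree

**Theorem 5.1.** *Let $D$ be a finite set of integers with $\min D\ge3$, and let $r$ be rational. Assume one of the following:*

- *(a) $3,4\in D$ and $3<r<4$;*
- *(b) $r=4$, and either $D=\{4\}$ or $D\supsetneq\{3,4\}$;*
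- *(c) $3,4\in D$ and $4<r<6-\frac{20}{d+5}$ for some odd $d\in D$;*
- *(d) $4,6\in D$ and $4<r<6$, and either $3\in D$ or all elements of $D$ are even.*

*Then, for every sufficiently large $k$, there is a $D$-max-universal family of simple 3-connected $k$-crossing-critical graphs of average degree exactly $r$.*

Since $6-\frac{20}{d+5}>5-\frac8{d+1}$, this includes every case of [2, Theorem 5.1]. Cases (a) and (d) use the following older families, which are also recalled in [2, Section 4].

**Proposition 5.2.**

1. (Bokal [1].) *For every $n\ge3$, the class $\mathcal C_{\binom n2-1}$ contains infinitely many graphs with all degrees in $\{3,4\}$ and with average degree $3+\frac1{4n-7}$.*
2. (Hliněný [5].) *For every rational $r'\in(4,6)$, some class $\mathcal C_h$ contains infinitely many graphs of average degree $r'$ in which six vertices have degree 3 and all others have degree 4 or 6.*

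To reach $r$ exactly, we adjust the lengths of a few necklaces. Define the *surplus* of a graph by
$$\sigma(G)=|E(G)|-2|V(G)|=\tfrac12\sum_{v}(\deg v-4),$$
so that its average degree is $4+2\sigma(G)/|V(G)|$. A zip product of $G_1$ and $G_2$ has $|V(G_1)|+|V(G_2)|-2$ vertices and surplus $\sigma(G_1)+\sigma(G_2)+1$. The degrees found in Section 3 give:

| graph | number of vertices | surplus |
|---|---|---|
| $N_d(m)$, $d$ odd | $m(d+5)/2$ | $m(d-5)/2$ |
| $N_d(m)$, $d$ even | $(m+1)(d+2)+1$ | $(m+1)(d-4)/2-1$ |

In particular, for odd $d$ the average degree of $N_d(m)$ is $6-\frac{20}{d+5}$.

*Proof of Theorem 5.1.* Fix a large $k$. For each $m>4\max D$ we construct one member of the family.

**The case $r\ne4$.** Choose an infinite family $\mathcal A$, contained in one class $\mathcal C_h$, whose members have a common average degree $r'$ such that $r$ lies strictly between 4 and $r'$. In case (a) take it from Proposition 5.2(1), in case (c) take the long necklaces $N_d(\cdot)$, and in case (d) use Proposition 5.2(2). All degrees of a member of $\mathcal A$ lie in $D$, except possibly for six vertices of degree 3. Every large member has at least two vertices of degree 3.

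Let $k\ge h+11+\sum_{d\in D}d$. Zip together a large graph $A\in\mathcal A$, the graphs $N_d(m)$ for $d\in D$, three further necklaces $N_3(\alpha),N_4(\beta),N_5(\gamma)$ with $\alpha,\beta,\gamma\ge17$, and enough copies of $K_{3,3}$ to obtain a graph $G\in\mathcal C_k$. By the table,
$$|V(G)|=n_0+4\alpha+6\beta+5\gamma,\qquad \sigma(G)=\sigma_0-\alpha,$$
where the integers $n_0-|V(A)|$ and $\sigma_0-\sigma(A)$ do not depend on $A,\alpha,\beta,\gamma$.

Write $r-4=p/q$ with integers $p\neq0$ and $q>0$. The average degree of $G$ equals $r$ if and only if
$$6\beta=\frac{2q(\sigma_0-\alpha)}p-n_0-4\alpha-5\gamma .$$
Choose $\alpha\in\{17,\dots,16+|p|\}$ so that $p$ divides $\sigma_0-\alpha$. Then choose $\gamma\in\{17,\dots,22\}$ so that the right-hand side is divisible by 6. Since $2\sigma(A)=(r'-4)|V(A)|$, the right-hand side equals
$$\Big(\frac{r'-4}{r-4}-1\Big)|V(A)|+O(1)$$
for fixed $m$, and the coefficient is positive. So for large $A$ the equation defines an integer $\beta\ge17$.

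The graph $G$ has at least $m-2k$ vertices of each degree in $D$. A vertex of degree outside $D$ either comes from $N_3(\alpha)$, $N_5(\gamma)$ or a copy of $K_{3,3}$, or is one of at most six vertices of degree 3 in another factor. The number and the degrees of such vertices are bounded independently of $m$, as required.

**The case $r=4$.** Let $k\ge8+\sum_{d\in D}d$. Start with $N_6(2k+17)$, which has surplus $2k+17$. Zip it with the graphs $N_d(m)$ for $d\in D\setminus\{3\}$; none of these steps lowers the surplus. Then zip in copies of $K_{3,3}$ until the crossing number is $k-3$; each lowers the surplus by 2. The resulting graph has surplus $\sigma_1\ge17$. A final zip with $N_3(\sigma_1+1)$ gives a graph in $\mathcal C_k$ with surplus 0, that is, with average degree 4.

Every degree in $D\setminus\{3\}$ occurs at least $m-2k$ times. If $D=\{4\}$, then $\sigma_1$ does not depend on $m$, so only boundedly many vertices have a degree other than 4, and those degrees are 3 or 6. If $D\supsetneq\{3,4\}$, the only possible degree outside $D$ is 6, and then it occurs boundedly often. Moreover, some degree above 4 occurs at least $m-2k$ times. As the average degree is 4, so does the degree 3. ∎

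## 6 Concluding Remarks

For an odd degree $d$, the necklaces $N_d(m)$ are $d$-crossing-critical. The construction in [2] needs crossing number at least $(d+1)^2/4-2$ for the same degree.

The authors of [2] asked whether a family as in Theorem 5.1 can have average degree in $[5,6)$ when $6\notin D$. Case (c) gives a positive answer: every rational number in this interval is attained for $D=\{3,4,d\}$, with $d$ odd and sufficiently large.

Every bead $O_w$ contains a vertex of degree 3, and every bead contains vertices of degree 4. Our construction therefore does not address their question about $D$-max-universal families with $D\cap\{3,4\}=\emptyset$.
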